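\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newcommand{\R}{{\mathord{\mathbb R}}}
\newcommand{\N}{{\mathord{\mathbb N}}}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lcl}{L^{\rm cl}}
\numberwithin{equation}{section}
\begin{document}

\title{\bf Lieb--Thirring constants between one bound state and the semiclassical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}: We find the exact exponential rate, as the dimension $d$ tends to infinity, of the best constants in the Lieb--Thirring and Cwikel--Lieb--Rozenblum inequalities for the lowest $N$ eigenvalues, with or without a background potential. In particular, the best constant in the kinetic energy inequality for $N$ orthonormal functions is determined up to a factor $1+o(1)$, uniformly in $N$. The proof rests on a sharp entropy inequality for density matrices. It holds in every dimension, it contains the logarithmic Sobolev and the Golden--Thompson--Symanzik inequalities, and it is saturated by the Gibbs states of the harmonic oscillator.

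\section{Introduction}
This paper describes, in high dimensions, how the best Lieb--Thirring constant passes from its one-bound-state value to its semiclassical value.
We consider in $L^2(\R^d)$ the operator
$$
H=\Pi^2-\beta U-V\ ,\qquad \Pi=-\ii\nabla-A\ ,\qquad 0\le\beta<1\ ,
$$
where $A\in L^2_{\rm loc}$ and $U,V\in L^1_{\rm loc}$ are real. The background potential $U$ may change sign and is only required to bind no state by itself, that is,
\begin{equation}\label{background}
\int U|u|^2\le\int|\nabla u|^2\qquad\text{for all } u\in C_c^\infty(\R^d)\ .
\end{equation}
Let $\lambda_1\le\lambda_2\le\cdots$ be the min-max values of the quadratic form of $H$ on $C_c^\infty(\R^d)$. For $\gamma\ge0$ and $N\in\N\cup\{\infty\}$ let $L^{(N)}_{\gamma,d}(\beta)$ be the smallest constant for which
\begin{equation}\label{LT}
\sum_{j=1}^N(\lambda_j)_-^\gamma\le L^{(N)}_{\gamma,d}(\beta)\int V_+^{p}\ ,\qquad p=\gamma+\frac d2\ ,
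\end{equation}
holds for all $A$, $U$ and $V$. If $\gamma=0$ the sum counts the negative terms. Our lower bounds use only $A=0$, so all results below remain true if magnetic fields are excluded.

For $\beta=0$ and $N=\infty$, \eqref{LT} is the Lieb--Thirring inequality, or for $\gamma=0$ the Cwikel--Lieb--Rozenblum inequality (see \cite{FLW}). Lieb and Thirring \cite{LT} conjectured that its best constant is the larger of the constant for $N=1$ and the semiclassical constant
$$
\Lcl_{\gamma,d}=\frac{\Gamma(\gamma+1)}{(4\pi)^{d/2}\,\Gamma(p+1)}\ .
$$
This is now known for $\gamma\ge3/2$ \cite{LW}, on the line, where the last cases were settled in \cite{RS,O}, in the plane for small $\gamma$ \cite{FI}, and for $\gamma\ge1$ in sufficiently high dimensions \cite{CDL}. Much less is known between the two extremes. Frank, Gontier and Lewin \cite{FGL1,FGL2} studied the finite-rank constants, $\beta=0$ and $1<N<\infty$, and showed that none of them reaches the full constant if $\gamma>\max\{0,2-d/2\}$.

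To state our result we introduce, for $\nu\ge1/2$, the entropy of an oscillator
$$
s(\nu)=\left(\nu+\tfrac12\right)\log\left(\nu+\tfrac12\right)-\left(\nu-\tfrac12\right)\log\left(\nu-\tfrac12\right)\ ,
$$
which increases from $0$ to $\infty$, and for $0\le\sigma\le\infty$ the number
\begin{equation}\label{defC}
C(\beta,\sigma)=\sup\left\{\frac{\e^{s(\nu)-1}}{\sqrt{\nu^2-\beta/4}}\ :\ \nu\ge\frac12\ ,\ s(\nu)\le\sigma\right\}\ .
\end{equation}

\begin{thm}\label{main}
Let $\gamma\ge0$ and $0\le\beta<1$, and let $N_d\in\N\cup\{\infty\}$ satisfy $d^{-1}\log N_d\to\sigma\in[0,\infty]$. Then
\begin{equation}\label{rate}
\lim_{d\to\infty}\left(\frac{L^{(N_d)}_{\gamma,d}(\beta)}{\Lcl_{\gamma,d}}\right)^{1/d}=C(\beta,\sigma)\ .
\end{equation}
Moreover, if $\gamma\ge1$ and $d\ge1$, or if $\gamma=0$ and $d\ge3$, then for every $N$
\begin{equation}\label{upper}
\frac{L^{(N)}_{\gamma,d}(\beta)}{\Lcl_{\gamma,d}}\le\frac{\theta(p)}{\theta(\gamma)}\,\exp\left(\frac{d}{\sqrt2\,(p-1)}\right)C\left(\beta,\frac{\log N}{d}\right)^d\ ,
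\end{equation}
where $\theta(x)=\Gamma(x+1)(\e/x)^x$ and $\theta(0)=1$.
\end{thm}

For fixed $\gamma$ the factor in front of $C^d$ is $O(\sqrt d)$. This order cannot be improved in general: for $\gamma=\beta=0$ and $N=1$ the sharp Sobolev constant shows that the left side of \eqref{upper} is asymptotic to $\frac\e2\sqrt{2\pi d}\,(2/\e)^d$, and $C(0,0)=2/\e$.

The case $\gamma=1$, $\beta=0$ has the following meaning. Let $K_d^{(N)}$ be the best constant in
$$
\sum_j\int|\nabla u_j|^2\ge K_d^{(N)}\int\Big(\sum_j|u_j|^2\Big)^{1+2/d}
$$
for at most $N$ orthonormal functions, and let $K_d^{\rm cl}$ be the Thomas--Fermi constant. By the usual duality (see \cite{FLW,FGL2}), $K_d^{(N)}/K_d^{\rm cl}$ is the power $-2/d$ of the ratio of constants in \eqref{upper}. We will see that for $\beta=0$ the quotient in \eqref{defC} increases with $\nu$ and tends to $1$. Hence, as $d\to\infty$ and uniformly in $N$,
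\begin{equation}\label{kinetic}
\frac{K_d^{(N)}}{K_d^{\rm cl}}=\frac{\e^2\nu^2}{N^{2/d}}+o(1)\ ,\qquad\text{where}\quad s(\nu)=\frac{\log N}{d}\ .
\end{equation}
The ratio keeps its one-particle value $\e^2/4$ as long as $\log N=o(d)$, and it tends to $1$ if and only if $N$ grows faster than every exponential of $d$.

Theorem \ref{main} is deduced from an inequality that is sharp in every dimension. Let $\mathcal D$ be the set of nonzero operators $D=\sum_{j=1}^n|v_j\rangle\langle v_j|$ with compactly supported Lipschitz functions $v_j$. We write $\rho=\sum_j|v_j|^2$ and
$$
T=\sum_j\Vert\Pi v_j\Vert^2\ ,\quad G=\int|\nabla\sqrt\rho|^2\ ,\quad S=-\Tr D\log D\ ,\quad h=-\int\rho\log\rho\ .
$$
By the Schwarz inequality, $0<G\le T$.

\begin{thm}\label{entropythm}
Let $d\ge1$ and let $D\in\mathcal D$ have trace one. Then
\begin{equation}\label{entropy}
S\le h+\frac d2\log\frac{2G}{\pi\e d}+d\,s\left(\frac12\sqrt{\frac TG}\right)\ .
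\end{equation}
\end{thm}

For $A=0$ the two sides coincide on the Gibbs states of $-\Delta+\eta^2|x|^2$, $\eta>0$, which are limits of elements of $\mathcal D$. Indeed, put $\nu=\frac12\coth\eta$. Then $\rho$ is Gaussian with variance $\nu/\eta$ in each coordinate, $T=d\eta\nu$, $G=d\eta/(4\nu)$ and $S=d\,s(\nu)$.

The paper \cite{LLS} shows that off-diagonal entries of a Jacobi matrix below their limit can be left out of the sharp Lieb--Thirring bound. The next consequence of \eqref{entropy} says how much of a background can be left out of the bound on the heat trace, which is the case $\gamma=\infty$ of \eqref{LT}, and gives the exact price beyond that point.

\begin{thm}\label{heat}
Let $d\ge1$ and $0\le\beta<1$. Then
\begin{equation}\label{GT}
\sum_j\e^{-\lambda_j}\le\frac{C(\beta,\infty)^d}{(4\pi)^{d/2}}\int\e^{V}
\end{equation}
and the constant is optimal. One has $C(\beta,\infty)=1$ exactly for $\beta\le1/3$. For $\beta>1/3$,
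\begin{equation}\label{explicit}
C(\beta,\infty)=\e^{\eta\coth\eta-1}\sqrt{\frac{2\eta}{\sinh2\eta}}\ ,\qquad\text{where}\quad\coth^2\eta-\frac{\coth\eta}{\eta}=\beta\ ,\quad\eta>0\ ,
\end{equation}
and equality holds in \eqref{GT} for suitable quadratic $U$ and $V$. Finally, $L^{(\infty)}_{\gamma,d}(\beta)\ge C(\beta,\infty)^d\Lcl_{\gamma,d}$ for all $\gamma\ge0$.
\end{thm}

\medskip
\noindent
{\it Remark.}
For $1/3<\beta<1$ the proof gives $C(\beta,\infty)>\max\{1,C(\beta,0)\}$. In this range the best constant in \eqref{LT} with $N=\infty$ therefore exceeds both the semiclassical and the one-bound-state constant by a factor that is exponential in $d$. Our results do not decide the Lieb--Thirring conjecture in any of its open cases, such as $\gamma=1$, $d=3$.

\medskip
\noindent
{\it Remark.}
For a real state of rank one and $A=0$, \eqref{entropy} is Stam's form of the logarithmic Sobolev inequality \cite{Sta}. If $s(\nu)$ is replaced by the larger function $1+\log\nu$, then $G$ drops out and one is left with the logarithmic Sobolev inequality for systems of \cite{DFLP}, which is dual to the Golden--Thompson--Symanzik bound, the case $\beta=0$ of \eqref{GT}. The number $1/3$ is the gradient coefficient in Wigner's formal expansion \cite{W}.

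\medskip
To prove Theorem \ref{entropythm} we switch off Planck's constant, as in Stubbe's monotonicity argument \cite{Stu}, while changing the coupling of a background at the rate dictated by the oscillator. Theorem \ref{main} follows by letting the temperature depend on the local density.

\section{Proof of the main result}

We begin with operators on a ball $\Omega$ with Dirichlet boundary conditions. Until the proof of Theorem \ref{entropythm}, $A$ and $E$ are real vector fields that are smooth on $\overline\Omega$, and
$$
U_E=-\operatorname{div}E-|E|^2\ .
$$

\medskip
\noindent
{\it Deforming the operator:}
The three quantities that matter are averages with respect to the same nonnegative weights.

\begin{lm}\label{sums}
Let $a>0$ and let $W$ be bounded and real. Let $u_j$ be an orthonormal basis of eigenfunctions of $a\Pi^2-W$ in $L^2(\Omega)$ with eigenvalues $\varepsilon_j$, and put
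$$
g_j=\e^{-\varepsilon_j}\ ,\qquad w_{jk}=\frac{g_j+g_k}{2}\,|\langle u_j,\Pi u_k\rangle|^2\ ,\qquad z_{jk}=\frac{\varepsilon_k-\varepsilon_j}{2}\ .
$$
Then
\begin{align}
\sum_jg_j\Vert\Pi u_j\Vert^2&=\sum_{j,k}w_{jk}\ ,\label{sum1}\\
\frac d{2a}\sum_jg_j&=\sum_{j,k}w_{jk}\,\frac{\tanh z_{jk}}{z_{jk}}\ ,\label{sum2}\\
\sum_jg_j\langle u_j,U_Eu_j\rangle&\le\sum_{j,k}w_{jk}\tanh^2z_{jk}\ .\label{sum3}
\end{align}
\end{lm}

\begin{proof}
Denote by $\Pi_{jk}$, $x_{jk}$, $E_{jk}$ the vectors of matrix elements. All sums below converge absolutely by the Schwarz inequality, since $x$ and $E$ are bounded, $a\Vert\Pi u_j\Vert^2\le\varepsilon_j+\Vert W\Vert_\infty$ and $\sum_jg_j(1+|\varepsilon_j|)<\infty$. Formula \eqref{sum1} is Parseval's identity.

Test the equation of $u_k$ with $xu_j$ and that of $u_j$ with $xu_k$, and subtract. This gives $(\varepsilon_k-\varepsilon_j)x_{jk}=2\ii a\,\Pi_{jk}$. In particular $\Pi_{jk}=0$ if $\varepsilon_j=\varepsilon_k$. The canonical commutation relation now yields
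$$
d=\ii\sum_k\left(\Pi_{jk}\cdot x_{kj}-x_{jk}\cdot\Pi_{kj}\right)=4a\sum_{k:\,\varepsilon_k\ne\varepsilon_j}\frac{|\Pi_{jk}|^2}{\varepsilon_k-\varepsilon_j}\ .
$$
We multiply by $g_j$, sum over $j$ and symmetrize. Since $g_j-g_k=(g_j+g_k)\tanh z_{jk}$, the result is \eqref{sum2}.

Finally $\operatorname{div}E=\ii(\Pi\cdot E-E\cdot\Pi)$, so the left side of \eqref{sum3} equals
$$
\sum_{j,k}\left(-\ii(g_j-g_k)\,\Pi_{jk}\cdot E_{kj}-\frac{g_j+g_k}{2}|E_{kj}|^2\right)\ .
$$
Completing the square, the real part of each term is at most
$$
\frac{(g_j-g_k)^2}{2(g_j+g_k)}\,|\Pi_{jk}|^2=w_{jk}\tanh^2z_{jk}\ .
$$
This proves \eqref{sum3}.
\end{proof}

\medskip
\noindent
{\it Remark.}
Identity \eqref{sum2} is the Thomas--Reiche--Kuhn sum rule, used as in \cite{HS,Stu}. Inequality \eqref{sum3} is the dual form of the bound of the classical by the quantum Fisher information \cite{BC}.

\medskip
The two coupling constants will move along the curve
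$$
\alpha(y)=y\tanh y\ ,\qquad c(y)=y\coth y-1\ ,\qquad y>0\ .
$$
The reason for this choice is the next lemma.

\begin{lm}\label{tangent}
The function $\ell(x)=\sqrt x/\operatorname{artanh}\sqrt x$, with $\ell(0)=1$, is strictly concave on $[0,1)$. For $y>0$ and $z\in\R$ one has $c'(y)>0$ and
\begin{equation}\label{tang}
\alpha'(y)-c'(y)\tanh^2z\ge\frac{2y\,\alpha(y)}{\sinh^2y}\,\frac{\tanh z}{z}\ .
\end{equation}
\end{lm}

\begin{proof}
Since $1/\ell(x)=\int_0^1(1-xt^2)^{-1}dt$, the Schwarz inequality gives
$$
\ell(x)=\min\left\{\int_0^1(1-xt^2)f(t)^2\,dt\ :\ \int_0^1f(t)\,dt=1\right\}\ .
$$
Thus $\ell$ is concave, and strictly so because it is analytic and not affine. With $m=\sinh y\cosh y>y$ we compute
$$
\alpha'(y)=\frac{m+y}{\cosh^2y}\ ,\quad c'(y)=\frac{m-y}{\sinh^2y}\ ,\quad
\ell(\tanh^2y)=\frac{\tanh y}{y}\ ,\quad\ell'(\tanh^2y)=-\frac{m-y}{2y^2\tanh y}\ .
$$
Hence the convex function $x\mapsto\alpha'(y)-c'(y)x-2y\,\alpha(y)\ell(x)/\sinh^2y$ vanishes at $x=\tanh^2y$ together with its derivative. It is therefore nonnegative, and $x=\tanh^2z$ gives \eqref{tang}.
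\end{proof}

\begin{lm}\label{flow}
Let $t>0$, let $V$ be bounded and real, and put
$$
H_y=t\alpha(y)\Pi^2-tc(y)U_E-V\ ,\qquad Z(y)=\Tr\e^{-H_y}\ .
$$
Then for all $y>0$
\begin{equation}\label{Zbound}
Z(y)\le\left(\frac{\e^{y\coth y-1}}{\sinh y}\right)^d(4\pi t)^{-d/2}\int_\Omega\e^V\ .
\end{equation}
\end{lm}

\begin{proof}
The trace is a finite convex function of $(\alpha,c)\in(0,\infty)\times\R$, so $Z$ is locally Lipschitz. Apply Lemma \ref{sums} to $H_y$, with $a=t\alpha(y)$. By Peierls' inequality, for all $y'>0$,
$$
Z(y')\ge\sum_j\e^{-\langle u_j,H_{y'}u_j\rangle}\ge Z(y)-\sum_jg_j\langle u_j,(H_{y'}-H_y)u_j\rangle\ .
$$
Equality holds at $y'=y$. At every point of differentiability we therefore obtain from \eqref{sum1}, \eqref{sum3}, \eqref{tang} and \eqref{sum2}
\begin{align*}
-Z'(y)&=t\sum_jg_j\left(\alpha'(y)\Vert\Pi u_j\Vert^2-c'(y)\langle u_j,U_Eu_j\rangle\right)\\
&\ge t\sum_{j,k}w_{jk}\left(\alpha'(y)-c'(y)\tanh^2z_{jk}\right)\ \ge\ d\,\frac{y}{\sinh^2y}\,Z(y)\ .
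\end{align*}
A primitive of $y/\sinh^2y$ is $\log\sinh y-y\coth y$. Consequently
$$
\left(\e^{-y\coth y}\sinh y\right)^dZ(y)
$$
is nonincreasing. The Golden--Thompson inequality and the diamagnetic bound on the Dirichlet heat kernel give
$$
Z(y)\le\Tr\left(\e^{-t\alpha(y)\Pi^2}\e^{V+tc(y)U_E}\right)\le(4\pi t\alpha(y))^{-d/2}\int_\Omega\e^{V+tc(y)U_E}\ .
$$
As $y\to0$ we have $\alpha(y)\sim y^2$ and $c(y)\to0$. The limit of the monotone quantity is thus at most $\e^{-d}(4\pi t)^{-d/2}\int_\Omega\e^V$, which proves \eqref{Zbound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{entropythm}]
Choose a ball $\Omega$ containing the support of $\rho$. Since the $v_j$ are bounded, $T$ depends continuously on $A\in L^2(\Omega)$, and we may take $A$ smooth. The Gibbs variational principle $S\le\Tr H_yD+\log Z(y)$ reads
$$
S\le t\alpha(y)T-tc(y)\int U_E\rho-\int V\rho+\log Z(y)\ .
$$
We insert \eqref{Zbound}, choose $V=\log(\rho+\epsilon)$ and let $\epsilon\to0$. Integration by parts gives
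$$
\int U_E\rho=G-\int\left|\nabla\sqrt\rho-E\sqrt\rho\right|^2\ .
$$
The last integral can be made arbitrarily small, because $\nabla\sqrt\rho=0$ almost everywhere on $\{\rho=0\}$ and smooth fields are dense in $L^2(\rho\,dx)$. Using
\begin{equation}\label{scoth}
s\left(\tfrac12\coth y\right)=y\coth y-\log(2\sinh y)
\end{equation}
we arrive at
$$
S-h\le t\left(\alpha(y)T-c(y)G\right)+d\,s\left(\tfrac12\coth y\right)-\frac d2\log(\pi\e^2t)
$$
for all $t,y>0$. Take $t=d/(2G)$. If $G<T$, define $y$ by $\tanh^2y=G/T$. Then $\alpha(y)T-c(y)G=G$ and \eqref{entropy} follows. If $G=T$, let $y\to\infty$ and note that $\alpha(y)-c(y)\to1$.
\end{proof}

\medskip
\noindent
{\it Using the rank:}
From now on $A\in L^2_{\rm loc}$ is arbitrary. We fix $N$ and $\beta$ and abbreviate
$$
C=C(\beta,d^{-1}\log N)\ ,\qquad\mathcal E(D)=T-\beta G\ .
$$
Mollifying $\sqrt\rho$ in \eqref{background} gives $\int U\rho\le G$. Hence, in the sense of quadratic forms,
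\begin{equation}\label{form}
\mathcal E(D)\le\Tr HD+\int V\rho\ ,\qquad D\in\mathcal D\ .
\end{equation}

\begin{lm}\label{rank}
If $D\in\mathcal D$ has rank at most $N$, then for all $t>0$
\begin{equation}\label{linear}
t\,\mathcal E(D)+\Tr D\log D\ge\int\rho\log\frac{(4\pi t)^{d/2}\rho}{C^d}\ .
\end{equation}
\end{lm}

\begin{proof}
The inequality is invariant under multiplication of $D$ by a positive number, so let $\Tr D=1$. Optimizing in $t$, we have to show that
$$
X:=\frac{S-h}{d}-\frac12\log\frac{\e\,\mathcal E(D)}{2\pi d}\le\log C\ .
$$
Put $\nu=\frac12\sqrt{T/G}$ and $r=h/d+\frac12\log(2G/(\pi\e d))$. Since $\mathcal E(D)=4G(\nu^2-\beta/4)$,
$$
X=\frac Sd-r-1-\frac12\log\left(\nu^2-\frac\beta4\right)\ .
$$
Theorem \ref{entropythm} states that $S/d-r\le s(\nu)$. Applied to $|\sqrt\rho\rangle\langle\sqrt\rho|$ with $A=0$ it also gives $r\ge0$. Define $\nu_0$ by $s(\nu_0)=S/d$ and let $\nu_1=\min\{\nu,\nu_0\}$. Then $S/d-r\le s(\nu_1)$, and so
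$$
X\le s(\nu_1)-1-\frac12\log\left(\nu_1^2-\frac\beta4\right)\ .
$$
As $s(\nu_1)\le S/d\le d^{-1}\log N$, the right side is at most $\log C$.
\end{proof}

\medskip
\noindent
{\it Choosing the temperature locally:}
Next we replace the number $1/t$ in \eqref{linear} by a power of the density. Partitions of unity that are functions of the density have been used for kinetic energy bounds before, see \cite{SS}.

\begin{lm}\label{local}
Let $D\in\mathcal D$ have rank at most $N$. Let $f$ be a bounded function that vanishes where $\rho=0$, and suppose that
\begin{equation}\label{hyp}
\Tr(\chi D\chi)\log(\chi D\chi)\le\int\chi^2\left(\rho\log\chi^2+f\right)
\end{equation}
for all bounded measurable $\chi\ge0$. Let $\tau=b\rho^\kappa$ with $b,\kappa>0$, and put $M=\e^{d\kappa/\sqrt2}\,C^d$. Then
\begin{equation}\label{loc}
\mathcal E(D)\ge\int_{\{\rho>0\}}\tau\left(\rho\log\frac{(4\pi)^{d/2}\rho}{M\,\tau^{d/2}}-f\right)\ .
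\end{equation}
\end{lm}

\begin{proof}
Let $\delta^2=\sqrt2\,\kappa$ and $\Lambda=1+\kappa^2/\delta^2$. For $y\in\R$ define $\chi_y=0$ on $\{\rho=0\}$, and elsewhere define $\chi_y>0$ by
$$
\chi_y^2=\frac{1}{\sqrt{2\pi}\,\delta}\exp\left(-\frac{\left(y-\log(\Lambda\tau)+\delta^2/2\right)^2}{2\delta^2}\right)\ .
$$
As a function of $\rho$, both $\chi_y$ and $\rho\,\partial_\rho\chi_y$ are bounded. Hence the $\chi_yv_j$ are Lipschitz, and $D_y=\chi_yD\chi_y$ belongs to $\mathcal D$ and has rank at most $N$. On $\{\rho>0\}$ the Gaussian integrals over $y$ are
\begin{gather*}
\int\chi_y^2\,dy=1\ ,\qquad\int|\nabla\chi_y|^2\,dy=\frac{\kappa^2}{\delta^2}\,\frac{|\nabla\sqrt\rho|^2}{\rho}\ ,\\
\int\e^y\chi_y^2\,dy=\Lambda\tau\ ,\qquad\int y\,\e^y\chi_y^2\,dy=\Lambda\tau\left(\log(\Lambda\tau)+\frac{\delta^2}{2}\right)\ .
\end{gather*}
By the first two, localization adds the same amount $\kappa^2G/\delta^2$ to $T$ and to $G$. Since $(1-\beta)G\le\mathcal E(D)$,
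$$
\int\mathcal E(D_y)\,dy=\mathcal E(D)+\frac{\kappa^2}{\delta^2}(1-\beta)G\le\Lambda\,\mathcal E(D)\ .
$$
Now apply \eqref{linear} to $D_y$ with $t=\e^{-y}$ and use \eqref{hyp}. The terms with $\log\chi_y^2$ cancel and we get
$$
\mathcal E(D_y)\ge\e^y\int\chi_y^2\left(\rho\log\frac{(4\pi)^{d/2}\rho}{C^d}-\frac d2\,y\,\rho-f\right)dx\ .
$$
Integrating over $y$ and dividing by $\Lambda$ yields \eqref{loc} with $\Lambda^{d/2}\e^{d\delta^2/4}C^d$ in place of $M$. This number is at most $M$, because $\frac12\log\Lambda+\delta^2/4\le\kappa^2/(2\delta^2)+\delta^2/4=\kappa/\sqrt2$.
\end{proof}

\begin{proof}[Proof of \eqref{upper}]
Throughout, $\kappa=1/(p-1)$ and $M$ is as in Lemma \ref{local}. The claim is that \eqref{LT} holds with the constant
\begin{equation}\label{goal}
M\left(\frac{\e}{4\pi}\right)^{d/2}\frac{\gamma^\gamma}{p^p}\ ,
\end{equation}
where $0^0=1$.

\medskip
\noindent
{\it The case $\gamma\ge1$:}
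Any finite number of min-max values can be approximated by Rayleigh--Ritz values. It therefore suffices to bound $R=\sum_{j=1}^n\mu_j^\gamma$, where $n\le N$ is finite, $\varphi_1,\dots,\varphi_n\in C_c^\infty$ are orthonormal and $\mu_j=-\langle\varphi_j,H\varphi_j\rangle>0$. Put
$$
D=\sum_j\mu_j^{\gamma-1}|\varphi_j\rangle\langle\varphi_j|\ ,\qquad f=(\gamma-1)\sum_j\mu_j^{\gamma-1}|\varphi_j|^2\log\mu_j\ .
$$
The trace inequality of Lieb and Thirring \cite[Appendix B]{LT} states that $\Tr(\chi D\chi)^q\le\Tr\chi^qD^q\chi^q$ for $q\ge1$. It is an equality at $q=1$, and differentiating there gives \eqref{hyp}.

Define $\tau$ by $\rho=k\tau^{p-1}$, where $k=M(\e/4\pi)^{d/2}\gamma^{\gamma-1}$. Then
$$
\log\frac{(4\pi)^{d/2}\rho}{M\,\tau^{d/2}}=\frac d2+(\gamma-1)\log(\gamma\tau)\ .
$$
On the other hand $\log\mu_j\le\log(\gamma\tau)-1+\mu_j/(\gamma\tau)$, whence
$$
\int\tau f\le(\gamma-1)\int\tau\rho\left(\log(\gamma\tau)-1\right)+\frac{\gamma-1}{\gamma}R\ .
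$$
Since $\Tr HD=-R$, the inequalities \eqref{form} and \eqref{loc} combine to
$$
\int V\rho-R\ge(p-1)\int\tau\rho-\frac{\gamma-1}{\gamma}R\ .
$$
In other words,
$$
R\le\gamma k\int\tau^{p-1}\left(V-(p-1)\tau\right)\le\frac{\gamma k}{p^p}\int V_+^p\ ,
$$
the integrand being maximal at $\tau=V_+/p$. This is \eqref{goal}.

\medskip
\noindent
{\it The case $\gamma=0$:}
Let $n\le N$ and let $\mathcal V\subset C_c^\infty$ be an $n$-dimensional space on which the form of $H$ is negative. We have to bound $n$. We use a basis of the kind introduced by Lewis \cite{Le}. Among all $(v_1,\dots,v_n)\in\mathcal V^n$ with $\int\rho^{1+\kappa}=1$, choose one whose determinant, with respect to a fixed basis, has maximal modulus. Varying it by $1+\epsilon B$ with $B$ Hermitian shows that the matrix $\int\rho^\kappa\overline{v_i}v_j$ is a multiple of the identity. After a rescaling the $v_j$ are orthonormal in $L^2(\rho^\kappa dx)$, and then $\int\rho^{1+\kappa}=n$.

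For $D=\sum_j|v_j\rangle\langle v_j|$ condition \eqref{hyp} holds with $f=-\rho\log\rho^\kappa$. To see this, let $\psi$ be a normalized eigenfunction of $\chi D\chi$ with eigenvalue $g>0$. Then $\psi=\chi\sum_jc_jv_j$ with $c_j=\langle\chi v_j,\psi\rangle/g$, and $\sum_j|c_j|^2=1/g$. Thus $\int_{\{\psi\ne0\}}|\psi|^2\rho^\kappa\chi^{-2}\le1/g$, and Jensen's inequality gives
$$
\log g\le\int|\psi|^2\log\left(\chi^2\rho^{-\kappa}\right)\ .
$$
Multiplying by $g$ and summing over an orthonormal system of eigenfunctions proves \eqref{hyp}, since $\sum g|\psi|^2=\chi^2\rho$.

Take $\tau=b\rho^\kappa$ with $b=4\pi\e^{-1}M^{-1/p}$. Here $p=d/2$ and $1+\kappa=p\kappa$, so the powers of $\rho$ in the logarithms in \eqref{loc} cancel, and $\mathcal E(D)\ge pbn$. By \eqref{form} and H\"older's inequality, $\mathcal E(D)\le\Vert V_+\Vert_p\,n^{1-1/p}$. Hence $n\le(pb)^{-p}\int V_+^p$, which is \eqref{goal}.
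\end{proof}

\begin{proof}[Proof of \eqref{rate}]
The quotient in \eqref{defC} is continuous in $\nu$ and tends to $1$ at infinity, so $C(\beta,\cdot)$ is continuous on $[0,\infty]$. Following Aizenman and Lieb \cite{AL}, apply \eqref{LT} with exponent $0$ to $V-a$ and integrate against $\gamma a^{\gamma-1}da$ over $a>0$. This shows that the ratio $L^{(N)}_{\gamma,d}(\beta)/\Lcl_{\gamma,d}$ is at most its value at $\gamma=0$. By \eqref{upper} the upper limit in \eqref{rate} is therefore at most $C(\beta,\sigma)$ for every $\gamma\ge0$.

For the lower limit fix $\nu$ such that either $\nu=1/2$ or $s(\nu)<\sigma$. Let $m=\lfloor(\nu-\frac12)d\rfloor$ and $b=4\nu^2-\beta$, and choose
$$
A=0\ ,\qquad U=d-|x|^2\ ,\qquad V=bd+1-b|x|^2\ .
$$
Then \eqref{background} holds, and $H=-\Delta+4\nu^2|x|^2-4\nu^2d-1$. Its eigenvalues are $2\nu(2|l|+d)-4\nu^2d-1$ with $l\in\N_0^d$, and those with $|l|=l_1+\dots+l_d\le m$ do not exceed $-1$. By Stirling's formula their number is
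$$
\binom{m+d}{d}=\e^{d\,s(\nu)+o(d)}\ ,
$$
and by the choice of $\nu$ it is at most $N_d$ for large $d$. Furthermore
$$
\Lcl_{\gamma,d}\int V_+^p=\frac{\Gamma(\gamma+1)\,(bd+1)^{\gamma+d}}{\Gamma(\gamma+d+1)\,(2\sqrt b)^d}=\left(\e\sqrt{\nu^2-\beta/4}\right)^{d}\e^{o(d)}\ .
$$
So the lower limit is at least $\e^{s(\nu)-1}(\nu^2-\beta/4)^{-1/2}$. Taking the supremum over $\nu$ completes the proof of Theorem \ref{main}.
\end{proof}

It remains to evaluate the supremum in \eqref{defC} and to treat the heat trace.

\begin{proof}[Proof of Theorem \ref{heat}]
Write $\nu=\frac12\coth\eta$, so that $s'(\nu)=2\eta$, and let $B(\eta)=\coth^2\eta-\eta^{-1}\coth\eta$. The logarithmic derivative with respect to $\nu$ of the quotient in \eqref{defC} is
$$
2\eta-\frac{\nu}{\nu^2-\beta/4}=\frac{2\eta\,(B(\eta)-\beta)}{\coth^2\eta-\beta}\ .
$$
With $x=\tanh^2\eta$ we have $B(\eta)=(\ell(0)-\ell(x))/x$. By Lemma \ref{tangent}, $B$ increases strictly from $-\ell'(0)=1/3$ to $1$. If $\beta\le1/3$, the quotient therefore increases with $\nu$ to its limit $1$, as was used in \eqref{kinetic}. If $\beta>1/3$, it increases strictly up to the point where $B(\eta)=\beta$ and then decreases strictly to $1$. In particular $C(\beta,\infty)>\max\{1,C(\beta,0)\}$. At the maximum $\nu^2-\beta/4=\coth\eta/(4\eta)$, and \eqref{scoth} gives \eqref{explicit}.

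To prove \eqref{GT}, take finitely many orthonormal $\varphi_j\in C_c^\infty$ and put $g_j=\e^{-\langle\varphi_j,H\varphi_j\rangle}$, $Z=\sum_jg_j$ and $D=Z^{-1}\sum_jg_j|\varphi_j\rangle\langle\varphi_j|$. By \eqref{form}, Lemma \ref{rank} with $t=1$ and $N=\infty$, and Jensen's inequality,
$$
\log Z=-\Tr HD-\Tr D\log D\le\int\rho\log\frac{C(\beta,\infty)^d\,\e^V}{(4\pi)^{d/2}\rho}\le\log\left(\frac{C(\beta,\infty)^d}{(4\pi)^{d/2}}\int\e^V\right)\ .
$$
Approximation by Rayleigh--Ritz values gives \eqref{GT}.

For optimality let $A=0$ and $V=-a|x|^2$, so that $(4\pi)^{-d/2}\int\e^V=(2\sqrt a)^{-d}$. With $U=0$ the left side of \eqref{GT} is $(2\sinh\sqrt a)^{-d}$, and letting $a\to0$ settles the case $\beta\le1/3$. If $\beta=B(\eta)>1/3$, take $a=\eta\tanh\eta$ and $U=da-a^2|x|^2$, which satisfies \eqref{background}. Then $a+\beta a^2=\eta^2$ and $\beta a=\eta\coth\eta-1$. Hence $H=-\Delta+\eta^2|x|^2-d\beta a$ and
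$$
(2\sqrt a)^d\sum_j\e^{-\lambda_j}=\left(\frac{\e^{\eta\coth\eta-1}\sqrt{\eta\tanh\eta}}{\sinh\eta}\right)^d=C(\beta,\infty)^d\ .
$$

Finally, apply \eqref{LT} with $N=\infty$ to $V+a$ and integrate against $\e^{-a}da$ over $\R$. This produces \eqref{GT} with $L^{(\infty)}_{\gamma,d}(\beta)/\Lcl_{\gamma,d}$ in place of $C(\beta,\infty)^d$, and the last assertion follows from the optimality just shown.
\end{proof}

\end{document}
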